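\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\GR}{\mathrm{Gr}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{\sc Example}

\title{Smith normal forms of Varchenko matrices and
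weight filtrations of Milnor fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We express all the invariant factors over $\QQ[q]$ of the
$q$-Varchenko matrix of a real hyperplane arrangement in terms
of weight filtrations, answering a problem of Denham, Hanlon
and Stanley. Explicit formulas are given in rank three and for
a range of braid arrangements. We also show that the matrix of
the braid arrangement in $\RR^n$ has a Smith normal form over
$\ZZ[q]$ if and only if $n\leq 3$.
\end{abstract}

\section{Introduction}\label{sec:1}

In \cite{Va} Varchenko attached to a real hyperplane arrangement
a symmetric matrix indexed by its chambers and factorized its
determinant. For the braid arrangement this is the matrix of
Zagier \cite{Za}. Denham and Hanlon \cite{D-H-1}, \cite{D-H-2}
began the study of its Smith normal form over $\QQ[q]$, whose
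entries are products of cyclotomic polynomials $\Phi_d(q)$, and
found the exponents of $\Phi_1$ and $\Phi_2$. The determination
of the whole Smith normal form is an open problem in Stanley's
survey \cite[Section 7]{St-2}. It was computed for braid
arrangements with $n\leq 6$ in \cite{D-H-1}, and special classes
of arrangements were treated by Gao-Zhang \cite{G-Z} and
Boulware-Jing-Misra \cite{B-J-M}. Denham \cite{De} related the
kernel at roots of unity to the Milnor fiber. However, we know of
no general description of the exponents of $\Phi_d$ for any
$d\geq 3$. Whether the matrix of the braid arrangement has a Smith
normal form over $\ZZ[q]$ is recorded as a further open problem
in \cite{B-J-M}.

In this paper, we describe the exponents for every arrangement and
every $d$, and we settle the second problem. Let us fix the
notation. Let $V$ be a real affine space of dimension $n$ and $\A$
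a finite set of affine hyperplanes $H=\{\ell_H=0\}$ in it. We allow
each $H$ a multiplicity $w(H)\in\ZZ_{>0}$; the classical case is
$w\equiv1$. Let $r(\A)$ be the number of chambers. For two chambers
$C,D$ let $w(C,D)$ be the sum of the multiplicities of the
hyperplanes separating them. The $q$-Varchenko matrix is
\begin{equation}
B_{\A}(q)=\bigl(q^{w(C,D)}\bigr)_{C,D}.
\end{equation}
Denote by $N_{d,i}$ the number of diagonal entries of its Smith
normal form over $\QQ[q]$ in which $\Phi_d$ has exponent exactly
$i$. We fix $d\geq1$ and a primitive $d$-th root of unity $\zeta$,
and set
\begin{equation}
\lambda=\zeta^2,\qquad P_{\A}(t)=\sum_{i\geq0}N_{d,i}\,t^i .
\end{equation}
Thus $P_{\A}(1)=r(\A)$, and $P_{\A}(0)$ is the rank of
$B_{\A}(\zeta)$.

A flat is a non-empty intersection of members of $\A$, including
$V$ itself. For a flat $X$ of codimension $c$, the hyperplanes
containing $X$ form a central arrangement $\A_X$ in the vector
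space $V/X\simeq\RR^c$. Set $w(X)=\sum_{H\supset X}w(H)$. The other
hyperplanes induce an arrangement $\A^X$ in $X$, in which we give
a hyperplane $Y\subset X$ the multiplicity $w(Y)-w(X)$. Let
$M\subset V_{\CC}$, $M_X\subset (V/X)_{\CC}$ and
$M^X\subset X_{\CC}$ be the complements of the complexifications
of $\A$, $\A_X$ and $\A^X$. For $X\neq V$ we set
$\beta(X)=(-1)^{c-1}\chi(M_X/\CC^*)$; this is Crapo's beta invariant
of $\A_X$. The known general results are the following.

\begin{theorem}\label{known}
\begin{enumerate}
\item[\rm(i)] {\rm (Varchenko \cite{Va})} We have
\begin{equation}
\det B_{\A}(q)=\prod_{X\neq V}
\bigl(1-q^{2w(X)}\bigr)^{r(\A^X)\beta(X)}.
\end{equation}
\item[\rm(ii)] {\rm (Denham-Hanlon \cite[Theorem 3.1]{D-H-1})}
If $w\equiv1$, then $N_{1,i}=N_{2,i}$ is the $i$-th Betti number
of $M$.
\end{enumerate}
\end{theorem}

For general $d$ we need Milnor fibers. Set
\begin{equation}
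f=\prod_{H\in\A}\ell_H^{w(H)},\qquad
f_X=\prod_{H\supset X}\ell_H^{w(H)}.
\end{equation}
For a flat $X$ of codimension $c\geq1$ let
$F_X=\{f_X=1\}\subset(V/X)_{\CC}$ be the Milnor fiber of $\A_X$.
Its monodromy is the multiplication by $\exp(2\pi\sqrt{-1}/w(X))$.
The $\lambda$-eigenspace $H^p(F_X;\CC)_{\lambda}$ carries Deligne's
weight filtration $W$, and we set
\begin{equation}
u_X(t)=\sum_{p,k}(-1)^{c-1-p}
\dim \GR^W_kH^p(F_X;\CC)_{\lambda}\cdot t^{k-c+1}
\in\ZZ[t,t^{-1}].
\end{equation}
It is zero unless $\lambda^{w(X)}=1$.

\begin{theorem}\label{main-1}
For any $\A$ and any $d\geq1$ we have
\begin{equation}\label{rec}
P_{\A}(t)-P_{\A}(t^{-1})
=(t-t^{-1})\sum_{X\neq V}u_X(t)\,P_{\A^X}(t^{-1}).
\end{equation}
In particular, for $i\geq1$ the number $N_{d,i}$ is the coefficient
of $t^i$ on the right hand side.
\end{theorem}

This determines the Smith normal form by induction on $n$, by a
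recursion of Kazhdan-Lusztig-Stanley type (see \cite{St-1}). Its
solution can be read from one cohomology group. Choose coordinates
$V\simeq\RR^n$ and a number $\rho>0$ such that the open ball of
radius $\rho$ about the origin meets every flat, and set
\begin{equation}
Q(z)=z_1^2+\cdots+z_n^2-\rho^2,\qquad S=\{Q=0\}\subset V_{\CC}.
\end{equation}
Denote by $\K_a$ the local system of rank one on $\CC^*$ with
monodromy $a$.

\begin{theorem}\label{main-2}
Let $\mu$ be a root of unity such that $\mu^2$ is not an integer
power of $\lambda$, and consider the local system
$\LL=f^{-1}\K_{\lambda}\otimes Q^{-1}\K_{\mu}$ on $M\setminus S$.
Then $H^p(M\setminus S;\LL)=0$ for $p\neq n$, and
\begin{equation}
N_{d,i}=\dim\GR^W_{n+i}H^n(M\setminus S;\LL)\qquad(i\geq0).
\end{equation}
\end{theorem}

These formulas are not expressed by the intersection poset alone.
In fact the polynomials $u_X$ can in turn be recovered from Smith
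normal forms (Corollary \ref{converse}), and already in rank three
the answer involves the first Betti number of the Milnor fiber
(Theorem \ref{rank3}). For the braid arrangement
$\{x_i=x_j\}_{i<j}$ in $\RR^n$ with $w\equiv 1$, we write $B_n(q)$
and $P_n(t)$ for $B_{\A}(q)$ and $P_{\A}(t)$. In this case we
obtain the following result.

\begin{theorem}\label{main-3}
\begin{enumerate}
\item[\rm(i)] If $d\geq3$ is a prime power and $d\leq n<2d$, then
\begin{equation}
\frac{P_n(t)}{n!}=1+\frac{(n-d+1)(t-1)}{d(d-1)}
+\frac{(n-d)(t-1)(dt-1)}{(d+1)d(d-1)}.
\end{equation}
\item[\rm(ii)] The matrix $B_n(q)$ has a Smith normal form over
$\ZZ[q]$ if and only if $n\leq3$.
\end{enumerate}
\end{theorem}

The proofs rest on two earlier ideas. One is the realization of
Varchenko's form by the morphism $j_!\to Rj_*$, due to
Finkelberg-Schechtman \cite{F-S}. The other is the comparison of
Jantzen filtrations with weight filtrations through nearby cycles,
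due to Beilinson-Bernstein \cite{B-B}. In Section \ref{sec:2} we
identify the exponents of $\Phi_d$ with the sizes of the Jordan
blocks of a monodromy operator. Theorems \ref{main-1} and
\ref{main-2} are proved in Sections \ref{sec:3} and \ref{sec:4}.
Section \ref{sec:5} splits $P_{\A}(t)$ into local terms, and Section
\ref{sec:6} treats braid arrangements.

\section{Varchenko matrices and nearby cycle sheaves}\label{sec:2}

In this section, we describe the cokernel of $B_{\A}(q)$ near
$q=\zeta$ by a nearby cycle sheaf. For sheaves and perverse sheaves
we refer to \cite{K-S} and \cite{B-B-D}. The sets $M^X$ stratify
$V_{\CC}$, and we call a constructible complex smooth if its
cohomology sheaves are locally constant on these strata. For a
smooth complex $\F$ with coefficients in a field we set
\begin{equation}
E(\F)=R\Gamma_c(V;\F|_V).
\end{equation}

\begin{lemma}\label{exact}
If $\F$ is smooth and perverse, then $E(\F)$ is concentrated in
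degree $0$. Hence $E$ is an exact functor on such sheaves. Moreover,
for any choice of points $x_X\in M^X$ we have
\begin{equation}\label{dimE}
\dim E(\F)=\sum_X(-1)^{\dim X}r(\A^X)\,\chi(\F_{x_X}).
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that the intersection of all the hyperplanes is a
point. Then $\F|_V$ is conic, so that $E(\F)$ is the cohomology of a
real cell about this point relative to its boundary. This is the
functor of generalized vanishing cycles, whose concentration in
degree $0$ is proved in \cite{F-S}.

In general, embed $V$ as $\{z_0=1\}$ in $\RR^{n+1}$. Let $k$ be the
inclusion of $\{z_0\neq0\}\simeq\CC^*\times V_{\CC}$ into
$\CC^{n+1}$ and ${\rm pr}$ its projection to $V_{\CC}$. As $k$ is an
affine open embedding, $\widehat{\F}=k_!{\rm pr}^{-1}\F[1]$ is
perverse. It is smooth for the arrangement formed by the cones over
the $H\in\A$ and the coordinate hyperplanes. Since $\RR^*$ consists
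of two open intervals, $E(\widehat{\F})\simeq E(\F)^{\oplus2}$, and
the first case applies. Finally, $V\cap M^X$ is a disjoint union of
$r(\A^X)$ open cells of dimension $\dim X$. This gives \eqref{dimE}.
\end{proof}

From now on the coefficient field is $K=\QQ(\zeta)$. Let
$j:M\hookrightarrow V_{\CC}$ be the inclusion and
$L=f^{-1}\K_{\lambda}$. We consider the perverse sheaf of unipotent
nearby cycles
\begin{equation}
\Psi=\psi_{f,1}(Rj_*L[n])[-1],
\end{equation}
with its monodromy $T$ and $N=\log T$. Near a point $x\in M^X$ with
$X\neq V$ we have $f=f_Xg$ for a unit $g$. Multiplying the
coordinates of $V/X$ by a $w(X)$-th root of $g$ turns $f$ into $f_X$
and preserves the hyperplanes through $x$. Hence $\Psi$ is smooth
and
\begin{equation}\label{stalk}
H^{p-n+1}(\Psi_x)\otimes_K\CC\simeq H^p(F_X;\CC)_{\lambda^{\pm1}}.
\end{equation}
The sign depends on conventions and will not matter, because complex
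conjugation exchanges the two eigenspaces and preserves $W$. The map
$F_X\to M_X/\CC^*$ is an unramified cyclic covering of degree $w(X)$.
So the Euler characteristic of $H^*(F_X;\CC)_{\lambda}$ is
$\chi(M_X/\CC^*)$ if $\lambda^{w(X)}=1$, and is $0$ otherwise. By
\eqref{dimE} and Theorem \ref{known} (i) we obtain
\begin{equation}\label{eq-e}
\dim E(\Psi)=\sum_{X\neq V,\ \lambda^{w(X)}=1}r(\A^X)\beta(X)
={\rm ord}_{q=\zeta}\det B_{\A}(q).
\end{equation}
Call this number $e$. We take $m>e$ such that $N^m=0$ and set
\begin{equation}
R=K[\e]/(\e^m),\qquad q=\zeta(1+\e)\in R,\qquad
L_R=(f^2)^{-1}\K_q .
\end{equation}
Here $\K_q$ is a local system of free $R$-modules of rank one, so
that $L_R/\e L_R\simeq L$. Since $j$ is affine, the natural morphism
\begin{equation}
\alpha: j_!L_R[n]\longrightarrow Rj_*L_R[n]
\end{equation}
is a morphism of smooth perverse sheaves. The next lemma is
Beilinson's construction of nearby cycles \cite{Be}.

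\begin{lemma}\label{beil}
There is an isomorphism $\Coker\alpha\simeq\Psi$ under which
$(1+\e)^2$ acts as $T^{-1}$.
\end{lemma}

\begin{proof}
The cone of $\alpha$ is the restriction of $Rj_*L_R[n]$ to
$f^{-1}(0)$. By the Wang triangle, $\Coker\alpha$ is therefore the
perverse sheaf of monodromy coinvariants of
$\psi_{f,1}(Rj_*L_R[n])[-1]$. Now
$L_R\simeq L\otimes f^{-1}\K_{(1+\e)^2}$, and $\K_{(1+\e)^2}$ is
unipotent. Hence this nearby cycle sheaf is $\Psi\otimes_KR$ with
monodromy $T\otimes\tau$, where $\tau=(1+\e)^2$. As
$R=K[\tau]/(\tau-1)^m$, the coinvariants are
$\Psi/(T-1)^m\Psi=\Psi$, with $\tau$ acting as $T^{-1}$.
\end{proof}

\begin{proposition}\label{jordan}
The cokernel of $B_{\A}(q):R^{r(\A)}\to R^{r(\A)}$ is isomorphic to
the $R$-module $E(\Psi)$. For $i\geq1$, the number $N_{d,i}$ is the
number of Jordan blocks of size $i$ of $N$ on $E(\Psi)$.
\end{proposition}

\begin{proof}
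Set $r=r(\A)$ and $\mathcal{E}=E(Rj_*L_R[n])$. We shall construct an
isomorphism $\theta:\mathcal{E}\to R^r$ such that
$\theta\circ E(\alpha)=B_{\A}(q)$.

Let $\pi:M\to V$ be the real part and $\G=R\pi_*L_R$. Each stratum is
invariant under positive scalings of the imaginary part. Hence
$\G\simeq(Rj_*L_R)|_V$ by \cite[Proposition 3.7.5]{K-S}. If
$V^{\circ}=V\cap M$ is the union of the chambers, then $E(\alpha)$
is the natural map
\begin{equation}
H^n_c(V^{\circ};L_R)=H^n_c(V^{\circ};\G)\longrightarrow
H^n_c(V;\G)=\mathcal{E}.
\end{equation}
Since $f^2>0$ on $V^{\circ}$, a generator of $\K_q$ over $\RR_{>0}$
gives a generator $v$ of $L_R|_{V^{\circ}}$. Together with an
orientation of $V$, it identifies $H^n_c(V^{\circ};L_R)$ with $R^r$.

For each chamber $D$ choose $y\in D$ and set
\begin{equation}
\sigma_D(x)=x+\sqrt{-1}\,(x-y)\qquad(x\in V).
\end{equation}
For $H\in\A$ and $a=\ell_H(x)/\ell_H(y)$ we have
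\begin{equation}\label{path}
\ell_H(\sigma_D(x))/\ell_H(y)=a+\sqrt{-1}\,(a-1)\neq0.
\end{equation}
So $\sigma_D$ is a section of $\pi$. The sheaf $\sigma_D^{-1}L_R$ on
$V$ is constant. Let $v_D$ be its generator which is equal to $v$ at
$y=\sigma_D(y)$. Restriction along $\sigma_D$ gives a morphism
$\G\to\sigma_D^{-1}L_R=R\,v_D$. Applying $H^n_c(V;\cdot)$ for all
$D$, we obtain $\theta:\mathcal{E}\to R^r$.

Let $x$ lie in a chamber $C$. We go from $y$ to $\sigma_D(x)$ along
$\sigma_D([y,x])$, and then straight to $x$. By \eqref{path}, if $H$
does not separate $C$ from $D$, then $\ell_H/\ell_H(y)$ stays in the
right half plane along this path. If it does, then $\ell_H/\ell_H(y)$
goes from $1$ to a negative number in the lower half plane. So
$\arg f^2$ changes by $-2\pi w(C,D)$, and $v=q^{w(C,D)}v_D$ over $C$.
This proves $\theta\circ E(\alpha)=B_{\A}(q)$.

It remains to show that $\theta$ is bijective. We have $\chi(M_X)=0$
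for $X\neq V$. Hence \eqref{dimE} gives $\dim_K\mathcal{E}=mr$, and
shows that $\mathcal{E}/\e\mathcal{E}\simeq E(Rj_*L[n])$ has dimension
$r$. Thus $\mathcal{E}$ is free of rank $r$ over $R$. By Lemma
\ref{beil}, \eqref{eq-e} and $m>e$, the cokernels of $E(\alpha)$ and
$B_{\A}(q)$ both have dimension $e$. So $\theta$ is injective on the
image of $E(\alpha)$. This image contains $\e^e\mathcal{E}$, and hence
the socle $\e^{m-1}\mathcal{E}$ of $\mathcal{E}$. Therefore $\theta$
is injective, and so bijective.

In $K[[\e]]$ the element $\Phi_d(q)$ is a unit multiple of $\e$ and
the other cyclotomic polynomials are units. Hence
$E(\Psi)\simeq\bigoplus_i(R/\e^i)^{\oplus N_{d,i}}$. Finally $\e$ and
$N=-2\log(1+\e)$ have the same Jordan blocks.
\end{proof}

\section{Weight filtrations and the recursion formula}\label{sec:3}

In this section, we prove Theorem \ref{main-1}. We count Jordan
blocks by weights, as is done for Milnor monodromies (see e.g.
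\cite[Section 4]{N-T}).

Regarded as a local system over $\QQ$, the sheaf $L$ has finite
monodromy. So it underlies a polarizable variation of Hodge structure
$L^H$ of type $(0,0)$, on which $K$ acts by endomorphisms. All the
mixed Hodge modules below carry an action of $K$, and dimensions and
tensor products are taken over $K$. Their weight graded pieces are
smooth, being subquotients of smooth perverse sheaves. Besides the
usual operations on mixed Hodge modules, we use the following results
of Saito \cite[Section 5]{Sa-1}, \cite[Section 2]{Sa-2}.
\begin{enumerate}
\item[(a)] The sheaf $\Psi$ underlies a mixed Hodge module $\Psi^H$
whose weight filtration is the monodromy filtration of $N$ centered
at $n-1$.
\item[(b)] The image of $j_!L^H[n]\to j_*L^H[n]$ is pure of weight
$n$. Its kernel and cokernel are isomorphic to those of
$N:\Psi^H\to\Psi^H(-1)$.
\end{enumerate}
For a complex $\M$ of mixed Hodge modules on $V_{\CC}$ with smooth
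underlying complex, we set
\begin{equation}
[\M]=\sum_{p,k}(-1)^p\dim E(\GR^W_kH^p\M)\cdot t^k .
\end{equation}
Since $\GR^W_k$ and $E$ are exact, $[\M]$ is additive in distinguished
triangles.

\begin{proposition}\label{weights}
We have
\begin{equation}
\bigl[j_*L^H[n]\bigr]=t^nP_{\A}(t),\qquad
\bigl[j_!L^H[n]\bigr]=t^nP_{\A}(t^{-1}).
\end{equation}
\end{proposition}

\begin{proof}
An exact functor preserves the defining properties of a monodromy
filtration. So by (a), $E(W_{\bullet}\Psi)$ is the monodromy
filtration of $N$ on $E(\Psi)$ centered at $n-1$. A Jordan block of
size $i$ has the weights $n-i,n-i+2,\ldots,n+i-2$. It contributes one
dimension of weight $n-i$ to $\Ker N$. Because of the Tate twist, it
contributes one dimension of weight $n+i$ to $\Coker N$. By (b) and
Proposition \ref{jordan}, both identities hold except possibly for the
coefficient of $t^n$. By \eqref{dimE} all four expressions take the
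value $r(\A)$ at $t=1$, so these coefficients agree too.
\end{proof}

For a flat $X$ of codimension $c$, let $L_X$ and $L^X$ be the local
systems on $M_X$ and $M^X$ defined from $\A_X$ and $\A^X$ in the same
way as $L$. We set
\begin{equation}
\kappa_X(t)=(-t)^{-c}\sum_{p,k}(-1)^p
\dim\GR^W_kH^p(M_X;L_X)\cdot t^k .
\end{equation}
In particular $\kappa_V=1$.

\begin{lemma}\label{kappa}
For $X\neq V$ there is an isomorphism
\begin{equation}
H^*(M_X;L_X)\otimes_K\CC\simeq
H^*(F_X;\CC)_{\lambda^{\pm1}}\otimes H^*(\CC^*;\CC)
\end{equation}
compatible with $W$. Hence $\kappa_X(t)=(t-t^{-1})u_X(t)$.
\end{lemma}

\begin{proof}
The monodromy of $L_X$ along an orbit of $\CC^*$ is $\lambda^{w(X)}$.
If it is not $1$, both sides vanish. Otherwise consider the covering
$F_X\times\CC^*\to M_X$, $(z,a)\mapsto az$. It is the pullback by
$f_X$ of $a\mapsto a^{w(X)}$, so $L_X\otimes_K\CC$ is an eigensheaf of
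the direct image of the constant sheaf. The covering group acts on
$F_X$ by powers of the monodromy and acts trivially on
$H^*(\CC^*;\CC)$. This gives the isomorphism. The factor
$H^*(\CC^*;\CC)$ contributes $(-t)^{-1}(1-t^2)=t-t^{-1}$.
\end{proof}

\begin{lemma}\label{restr}
For the inclusion $\iota_X:M^X\hookrightarrow V_{\CC}$ there is an
isomorphism of complexes of mixed Hodge modules
\begin{equation}
\iota_X^*j_*L^H\simeq (L^X)^H\otimes R\Gamma(M_X;L_X^H).
\end{equation}
\end{lemma}

\begin{proof}
Choose a splitting $V\simeq X\times V/X$, write $f=f_Xg$, and let
$j_X:M_X\hookrightarrow(V/X)_{\CC}$ be the inclusion. On the Zariski
open neighborhood $\{g\neq0\}$ of $M^X$, the sheaf
$g^{-1}\K_{\lambda}$ is a local system. By the projection formula,
$j_*L^H$ is there the tensor product of $(g^{-1}\K_{\lambda})^H$ and
the pullback of $j_{X*}L_X^H$. Up to a constant, $g|_X$ is the defining
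polynomial of $\A^X$ with its multiplicities. So the first factor
restricts to $(L^X)^H$. The second factor restricts to the constant
complex given by the stalk of $j_{X*}L_X^H$ at the origin. The natural
morphism from $R\Gamma(M_X;L_X^H)$ to this stalk is an isomorphism,
because the underlying sheaf is conic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-1}]
By additivity over the strata,
\begin{equation}
\bigl[j_*L^H[n]\bigr]=\sum_X\bigl[\iota_{X!}\iota_X^*j_*L^H[n]\bigr].
\end{equation}
The functor $E$ commutes with the direct image by
$X_{\CC}\hookrightarrow V_{\CC}$. So Proposition \ref{weights} for
$\A^X$ gives
$[\iota_{X!}(L^X)^H[n-c]]=t^{n-c}P_{\A^X}(t^{-1})$. By Lemma
\ref{restr}, the term of $X$ is then $t^n\kappa_X(t)P_{\A^X}(t^{-1})$.
Applying Proposition \ref{weights} to the left hand side, we get
\begin{equation}\label{rec-k}
P_{\A}(t)=\sum_X\kappa_X(t)\,P_{\A^X}(t^{-1}).
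\end{equation}
By Lemma \ref{kappa} this is \eqref{rec}.
\end{proof}

\begin{corollary}\label{converse}
The polynomial $u_X$ is determined by the Smith normal forms of the
arrangements $(\A_Z)^Y$ for the flats $X\subset Z\subset Y$.
Consequently, the Smith normal form depends only on the intersection
poset with its multiplicities, for all real arrangements, if and only
if the same is true of all the polynomials $u_X$.
\end{corollary}

\begin{proof}
In \eqref{rec-k} for $\A_X$, the polynomial $\kappa_X$ occurs with
coefficient $1$. Solve for it and use induction on the codimension.
The other implication is Theorem \ref{main-1}.
\end{proof}

\section{Cohomology of complements of spheres}\label{sec:4}

In this section, we solve the recursion and prove Theorem
\ref{main-2}. Here and in Section \ref{sec:5} we use the following
observation.
\begin{equation}\label{unique}
\text{If $b\in\ZZ[t]$ satisfies $b(t)=b(t^{-1})$ and $b(1)=0$, then
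$b=0$.}
\end{equation}
In this section we enlarge $K$ so that it contains $\mu$. Let
$j':M\setminus S\hookrightarrow V_{\CC}\setminus S$ be the inclusion.

\begin{lemma}\label{clean}
The natural morphism of mixed Hodge structures
\begin{equation}
H^p_c(V_{\CC}\setminus S;Rj'_*\LL)\longrightarrow
H^p(M\setminus S;\LL)
\end{equation}
is an isomorphism, and both sides vanish for $p\neq n$.
\end{lemma}

\begin{proof}
Let $H_{\infty}\subset\PP^n$ be the hyperplane at infinity and
$\overline{S}$ the closure of $S$. For the first assertion it is
enough to show that $H^*(U\cap(M\setminus S);\LL)=0$ for suitable
small neighborhoods $U$ of any $z\in\overline{S}\cup H_{\infty}$.
Among $H_{\infty}$ and the closures of the $H_{\CC}$, consider the
hyperplanes through $z$, and let $Z$ be their intersection. It is
defined over $\RR$. The form $z_1^2+\cdots+z_n^2-\rho^2z_0^2$ is
non-degenerate on $Z$. Indeed, it is definite if $Z\subset H_{\infty}$,
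and otherwise $Z$ is the closure of a flat and so contains a real point
where the form is negative.

If $z\in\overline{S}$, it follows that $\overline{S}$ is transversal to
$Z$ at $z$. Then we can choose $U$ so that $U\cap(M\setminus S)$ has as
a factor a punctured disk, on which $\LL$ has monodromy $\mu\neq1$. If
$z\in H_{\infty}\setminus\overline{S}$, then $U\cap(M\setminus S)$ is
homotopy equivalent to the complement of a central arrangement. The
monodromy along an orbit of $\CC^*$ is the product of the monodromies
around the hyperplanes through $z$. It is $\mu^{-2}$ times a power of
$\lambda$, and so is not $1$. In both cases the cohomology vanishes.

The varieties $V_{\CC}\setminus S$ and $M\setminus S$ are affine and
$Rj'_*\LL[n]$ is perverse. By Artin's vanishing theorem
\cite[Section 4.1]{B-B-D}, the left hand side is zero for $p<n$ and the
right hand side is zero for $p>n$.
\end{proof}

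\begin{proof}[Proof of Theorem \ref{main-2}]
Set
\begin{equation}
\widetilde{P}_{\A}(t)=\sum_i\dim\GR^W_{n+i}H^n(M\setminus S;\LL)
\cdot t^i .
\end{equation}
This is a polynomial, since $M\setminus S$ is smooth and $\LL$ has
finite monodromy. By Poincar\'e duality and complex conjugation,
$H^*_c(M\setminus S;\LL)$ is concentrated in degree $n$, and the
generating function of its weights is $t^n\widetilde{P}_{\A}(t^{-1})$.
The same applies to each $\A^X$, because in suitable orthonormal
coordinates $Q|_X$ again defines a sphere whose open ball meets all the
flats of $\A^X$.

We stratify $V_{\CC}\setminus S$ by the sets $M^X\setminus S$ and use
the additivity of cohomology with compact support. By Lemma
\ref{clean}, and Lemma \ref{restr} tensored with $Q^{-1}\K_{\mu}$, we
obtain
\begin{equation}
\widetilde{P}_{\A}(t)=\sum_X\kappa_X(t)\,\widetilde{P}_{\A^X}(t^{-1}).
\end{equation}
For a flat $X$ of dimension $k$, the quadric $X_{\CC}\cap S$ has the
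homotopy type of a $(k-1)$-sphere (it is empty for $k=0$). So
$\chi_c(X_{\CC}\setminus S)=(-1)^k=\chi_c(X)$. By inclusion and
exclusion, $\chi_c(M\setminus S)=\chi_c(V^{\circ})=(-1)^nr(\A)$, that
is, $\widetilde{P}_{\A}(1)=r(\A)$. Now \eqref{rec-k}, \eqref{unique} and
induction on $n$ give $\widetilde{P}_{\A}=P_{\A}$.
\end{proof}

\section{Local contributions and arrangements of rank three}
\label{sec:5}

In this section, we write $P_{\A}(t)$ as a sum over the flats, parallel
to the product in Theorem \ref{known} (i).

\begin{definition}
We define polynomials $b_X\in\ZZ[t]$ by induction on the codimension of
the flat $X$, by
\begin{equation}
P_{\A_X}(t)=\sum_{Y\supset X}r\bigl((\A_X)^Y\bigr)\,b_Y(t).
\end{equation}
For flats $X\subset Y$ we denote by $b_X^Y$ the polynomial attached to
$X$ as a flat of $\A^Y$.
\end{definition}

The polynomial $b_X$ depends only on $\A_X$ with its multiplicities. We
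have $b_V=1$, and by induction $b_X(1)=0$ for $X\neq V$.

\begin{theorem}\label{local}
\begin{enumerate}
\item[\rm(i)] We have $P_{\A}(t)=\sum_Xr(\A^X)\,b_X(t)$.
\item[\rm(ii)] We have
$b_X(t)=\sum_{Y\supset X}\kappa_Y(t)\,b_X^Y(t^{-1})$.
\item[\rm(iii)] If $\lambda^{w(X)}\neq1$, then $b_X=0$.
\item[\rm(iv)] If $\A_X$ is a product of central arrangements, then
$b_X$ is the product of the polynomials attached to their centers.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $P'_{\A}$ be the right hand side of (i), and let $\Delta_X$ be the
left hand side of (ii) minus the right hand side. Since
$(\A^Y)^X=\A^X$, we have
\begin{equation}\label{defect}
P'_{\A}(t)-\sum_Y\kappa_Y(t)P'_{\A^Y}(t^{-1})=\sum_Xr(\A^X)\Delta_X .
\end{equation}
For $\A_X$ and its restrictions we have $P'=P$ by definition. So the
left hand side of \eqref{defect} for $\A_X$ vanishes by \eqref{rec-k},
and $\Delta_X=0$ follows by induction on the codimension. This is (ii).
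Hence $P'_{\A}$ satisfies \eqref{rec-k} for every $\A$. As
$P'_{\A}(1)=r(\A)$, we get (i) from \eqref{unique} by induction on $n$.

We prove (iii) by induction on the codimension. If $Y\supset X$,
$Y\neq V$ and $\kappa_Y\neq0$, then $\lambda^{w(Y)}=1$. The total
multiplicity of $X$ in $\A^Y$ is $w(X)-w(Y)$, so $b_X^Y=0$ by induction.
Thus (ii) reads $b_X(t)=b_X(t^{-1})$, and $b_X=0$.

The Varchenko matrix of a product is the Kronecker product of those of
the factors. So $P$ is multiplicative, as is $r$, and (iv) follows by
induction from the definition.
\end{proof}

\begin{lemma}\label{minimal}
Let $X\neq V$ satisfy $\lambda^{w(X)}=1$, and assume that
$H^*(M_Y;L_Y)=0$ for all flats $X\subsetneq Y\subsetneq V$. Then
\begin{equation}
b_X(t)=\beta(X)(t-1),\qquad \kappa_X(t)=\beta(X)(t-t^{-1}).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\A=\A_X$. By \eqref{stalk} and Lemma \ref{kappa},
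the perverse sheaf $\Psi$ is supported at the origin. So it is a vector
space of dimension $\beta(X)$, and $N=0$ on it since the monodromy of
$F_X$ has finite order. Proposition \ref{jordan} gives
$P_{\A}(t)=r(\A)+\beta(X)(t-1)$. For $X\subsetneq Y\subsetneq V$ we have
$\kappa_Y=0$, and so $b_Y=0$ by Theorem \ref{local} (ii) and
\eqref{unique}. This gives $b_X$, and then
$\kappa_X(t)=b_X(t)-b_X(t^{-1})$.
\end{proof}

\begin{theorem}\label{rank3}
Let $\A$ be an arrangement in $\RR^3$ with $w\equiv1$ whose planes
intersect exactly in $\{0\}$, and let $F$ be its Milnor fiber. For
$d\geq3$ set $\beta=\beta(\{0\})$, $h=\dim H^1(F;\CC)_{\lambda}$ and
\begin{equation}
\delta=\sum_{\dim X=1,\ \lambda^{w(X)}=1}(w(X)-2).
\end{equation}
\begin{enumerate}
\item[\rm(i)] If $\lambda^{|\A|}\neq1$, then $N_{d,1}=2\delta$ and
$N_{d,i}=0$ for $i\geq2$.
\item[\rm(ii)] If $\lambda^{|\A|}=1$, then $N_{d,1}=\beta+2h$,
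$N_{d,2}=\delta-h$ and $N_{d,i}=0$ for $i\geq3$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\lambda\neq1$, Lemma \ref{minimal} applies to the lines $X$ with
$\lambda^{w(X)}=1$. They have $\beta(X)=w(X)-2$ and $r(\A^X)=2$. By
Theorem \ref{local},
\begin{equation}
P_{\A}(t)=r(\A)+2\delta(t-1)+b_{\{0\}}(t),
\end{equation}
and $b_{\{0\}}=0$ in case (i). In case (ii) we have $b^X_{\{0\}}=t-1$
for these lines, and so
\begin{equation}
b_{\{0\}}(t)-b_{\{0\}}(t^{-1})=(t-t^{-1})\,v(t),\qquad
v(t)=u_{\{0\}}(t)+\delta(t^{-1}-1).
\end{equation}
It follows that $v(t)=v(t^{-1})$. The fiber $F$ is connected,
$H^1(F;\CC)_{\lambda}$ is pure of weight $1$ by Dimca-Papadima
\cite{D-P}, and $H^2(F;\CC)$ has weights $\geq2$. Hence the only term of
$v$ of negative degree is $(\delta-h)t^{-1}$. As $v(1)=\beta$, we get
$v=(\delta-h)(t-2+t^{-1})+\beta$. By \eqref{unique},
\begin{equation}
b_{\{0\}}(t)=(\delta-h)(t-1)^2+\beta(t-1),
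\end{equation}
and the assertion follows.
\end{proof}

\section{Braid arrangements}\label{sec:6}

In this section, we prove Theorem \ref{main-3}. Let $b_k$ and $\kappa_k$
be the polynomials attached to the flat $x_1=\cdots=x_k$ of the braid
arrangement in $\RR^k$, and let $M_k$ be the corresponding complement in
$\CC^k/\CC$. For $k\geq 2$ this flat has $w=\binom{k}{2}$ and
$\beta=(k-2)!$.

\subsection{Smith normal forms over $\QQ[q]$}

The flats in $\RR^n$ correspond to the partitions of $\{1,\ldots,n\}$.
If $X$ has $l$ blocks, then $\A_X$ is the product of their braid
arrangements and $r(\A^X)=l!$. So for every $d$ Theorem \ref{local}
gives
\begin{equation}\label{egf}
\sum_{n\geq0}P_n(t)\frac{x^n}{n!}
=\Bigl(1-x-\sum_{k\geq2,\ d\mid k(k-1)}b_k(t)\frac{x^k}{k!}\Bigr)^{-1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main-3} (i)]
As $d$ is a prime power, the integers $2\leq k<2d$ with $d\mid k(k-1)$
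are $d$ and $d+1$. By Lemma \ref{kappa} and the K\"unneth formula,
$H^*(M_Y;L_Y)=0$ whenever $Y$ has a block of size $k$ with $2\leq k<d$.
Hence Lemma \ref{minimal} yields
\begin{equation}
b_d=(d-2)!\,(t-1),\qquad \kappa_d=(d-2)!\,(t-t^{-1}).
\end{equation}
Setting $z_{d+1}=0$, we identify $M_{d+1}$ with the space of $d$ distinct
points $z_i\in\CC^*$. In the coordinates $y_i=1/z_i$ we have
\begin{equation}
f=\pm\prod_{i=1}^dy_i^{-d}\prod_{1\leq i<j\leq d}(y_i-y_j).
\end{equation}
Since $\lambda^d=1$, the local system on $M_{d+1}$ is the pullback of
the one on $M_d$ by the map sending $y$ to its class modulo
translations. Over $M_d$, the space $M_{d+1}$ is the complement of $d$
disjoint sections in $M_d\times\CC$. So the weight polynomial with
compact support is multiplied by $t^2-d$. By Poincar\'e duality,
\begin{equation}
\kappa_{d+1}=(dt-t^{-1})\,\kappa_d .
\end{equation}
In Theorem \ref{local} (ii) for $b_{d+1}$, the only intermediate flats
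$Y$ with $\kappa_Y\neq0$ are the $d+1$ flats with a block of size $d$.
For each of them $\A^Y$ is one hyperplane of multiplicity $d$, whose
polynomial $b$ is $t-1$. Therefore
\begin{align}
b_{d+1}(t)-b_{d+1}(t^{-1})
&=\kappa_d\cdot\bigl\{dt-t^{-1}+(d+1)(t^{-1}-1)\bigr\}\nonumber\\
&=(d-2)!\,\bigl\{d(t^2-t^{-2})-(d+1)(t-t^{-1})\bigr\}.
\end{align}
By \eqref{unique}, $b_{d+1}=(d-2)!\,(t-1)(dt-1)$. Now take the
coefficient of $x^n$ in \eqref{egf}. Since $n<2d$, each term contains at
most one factor $b_d$ or $b_{d+1}$, and the formula follows.
\end{proof}

\begin{example}\label{ex}
For $d=3$ we obtain
\begin{equation}
P_4(t)=17+4t+3t^2,\qquad P_5(t)=70+20t+30t^2 .
\end{equation}
The first formula agrees with Theorem \ref{rank3}, where $\beta=2$,
$\delta=4$ and $h=1$.
\end{example}

\subsection{Smith normal forms over $\ZZ[q]$}

We compare the ranks of $B_n$ at roots of unity with its reduction
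modulo $3$. Set
\begin{equation}
g_n=2+\binom n2+\binom n3+3\binom n4 .
\end{equation}

\begin{lemma}\label{lower}
If $n\geq4$ and the order of $\zeta\neq1$ is a power of $3$, then
$B_n(\zeta)$ has rank greater than $g_n$.
\end{lemma}

\begin{proof}
Let $r_n$ be the rank. We have $r_1=1$, $r_2=2$, $r_4\geq17$ and
$r_5\geq70$. For order $3$ the last two are Example \ref{ex}, and for
higher orders $B_4(\zeta)$ and $B_5(\zeta)$ are invertible by
\eqref{egf}. For $n=a+b$, consider the chambers in which
$x_1,\ldots,x_a$ are all smaller, or all greater, than the other
coordinates. They give the submatrix
\begin{equation}
B_a(q)\otimes B_b(q)\otimes
\begin{pmatrix}1&q^{ab}\\ q^{ab}&1\end{pmatrix}.
\end{equation}
So $r_n\geq2r_ar_b$ if $3\nmid ab$. Take $b=2$ if $n\equiv1 \pmod 3$ and
$b=1$ otherwise. By induction, $r_n\geq70\cdot2^{n-5}$ for $n\geq5$. On
the other hand $(g_4,g_5,g_6,g_7)=(15,37,82,163)$, and
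$g_{n+1}\leq2g_n$ for $n\geq7$.
\end{proof}

\begin{lemma}\label{upper}
Over the ring $\Lambda=\FF_3[q]/(q-1)^3$, the image of $B_n(q)$ can be
generated by $g_n$ elements.
\end{lemma}

\begin{proof}
We regard the columns as functions on the set of chambers. Let $s_{ij}$
be the sign of $x_i-x_j$ and set
\begin{equation}
\Gamma(C,D)=\sum_{i<j}s_{ij}(C)s_{ij}(D)=\binom n2-2w(C,D).
\end{equation}
As $2$ is invertible in $\Lambda$, the binomial expansion in $q-1$ gives
$q^{w(C,D)}=a_0+a_1\Gamma(C,D)+a_2\Gamma(C,D)^2$ for constants
$a_0,a_1,a_2\in\Lambda$. The functions $\Gamma(\cdot,D)$ lie in the span
of the $\binom n2$ functions $s_{ij}$.

Now expand $\Gamma(\cdot,D)^2$. The squares of the terms are constant.
The products coming from two disjoint pairs lie in the span of
$3\binom n4$ functions $s_{ij}s_{kl}$. The remaining products are grouped
by triples $i<j<k$. For such a triple set
\begin{equation}
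v_1=s_{ij}s_{jk},\qquad v_2=s_{jk}s_{ki},\qquad v_3=s_{ki}s_{ij}.
\end{equation}
On each chamber exactly one $v_l$ is $1$, so that $v_1+v_2+v_3=-1$. The
contribution of the triple is $2\sum_lv_l(D)v_l=2(2v_{l_0}+1)$, where
$v_{l_0}(D)=1$. Moreover $v_2-v_3\equiv1+(v_1-v_2)$ modulo $3$. So the
difference of the contributions for two chambers $D$ lies in the span of
$1$ and $v_1-v_2$.

Thus the image is contained in the module generated by one column, the
function $1$, the $s_{ij}$, the $s_{ij}s_{kl}$ and one function for each
triple. These are $g_n$ elements. Over a quotient of a principal ideal
domain, passing to a submodule does not increase the number of
generators.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-3} (ii)]
Let $n\geq4$ and suppose that $B_n(q)$ has a Smith normal form over
$\ZZ[q]$, with entries $p_1\mid p_2\mid\cdots\mid p_{n!}$. It is also a
Smith normal form over $\QQ[q]$. By Theorem \ref{known} (i), each entry
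is up to sign a product of cyclotomic polynomials. Consider
$p=p_{g_n+1}$. By Theorem \ref{known} (ii), the number of entries not
divisible by $\Phi_1^3$ is
\begin{equation}
1+\binom n2+2\binom n3+3\binom n4\geq g_n+1 .
\end{equation}
So $\Phi_1^3\nmid p$. By Lemma \ref{lower}, $\Phi_{3^a}\nmid p$ for all
$a\geq1$. Every other cyclotomic polynomial is non-zero modulo $3$ at
$q=1$. Hence $p$, and so each of $p_1,\ldots,p_{g_n+1}$, is non-zero in
the local ring $\Lambda$. The image $\bigoplus_lp_l\Lambda$ then needs at
least $g_n+1$ generators, which contradicts Lemma \ref{upper}.

The cases $n\leq2$ are immediate. For $n=3$ number the chambers
cyclically, let $R_0,\ldots,R_5$ be the rows and set $x=1-q^2$. We keep
$R_0$ and replace the other rows by
\begin{align*}
R_1-qR_0&=x(0,1,q,q^2,0,0), & R_4-qR_5&=x(0,0,q^2,q,1,0),\\
R_2-qR_1&=x(0,0,1,q,q^2,0), & R_5-qR_0&=x(0,0,0,q^2,q,1),\\
R_3-qR_2&=x(0,0,0,1,q,q^2).
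\end{align*}
Further row operations turn the two rows on the right into
$x^2(0,0,0,0,1,-q^3)$ and $x^2(0,0,0,0,0,1+q^2+q^4)$. The matrix is now
triangular and each row is divisible by its diagonal entry. Column
operations give the Smith normal form
${\rm diag}\bigl(1,x,x,x,x^2,x^2(1+q^2+q^4)\bigr)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} A. Beilinson, How to glue perverse sheaves, Lecture Notes in
Math. 1289, Springer, 1987, 42--51.

\bibitem{B-B} A. Beilinson and J. Bernstein, A proof of Jantzen
conjectures, Adv. Soviet Math. 16, Part 1 (1993), 1--50.

\bibitem{B-B-D} A. Beilinson, J. Bernstein and P. Deligne, Faisceaux
pervers, Ast\'erisque 100 (1982).

\bibitem{B-J-M} N. Boulware, N. Jing and K. C. Misra, On Smith normal
forms of $q$-Varchenko matrices, arXiv:2208.00303.

\bibitem{De} G. Denham, Hanlon and Stanley's conjecture and the Milnor
fibre of a braid arrangement, J. Algebraic Combin. 11 (2000), 227--240.

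\bibitem{D-H-1} G. Denham and P. Hanlon, On the Smith normal form of the
Varchenko bilinear form of a hyperplane arrangement, Pacific J. Math. 181
(1997), no. 3, 123--146.

\bibitem{D-H-2} G. Denham and P. Hanlon, Some algebraic properties of the
Schechtman-Varchenko bilinear forms, MSRI Publications 38, 1999.

\bibitem{D-P} A. Dimca and S. Papadima, Finite Galois covers, cohomology
jump loci, formality properties, and multinets, Ann. Sc. Norm. Super.
Pisa Cl. Sci. 10 (2011), 253--268.

\bibitem{F-S} M. Finkelberg and V. Schechtman, Localization of
$\mathfrak{u}$-modules. I. Intersection cohomology of real arrangements,
arXiv:hep-th/9411050.

\bibitem{G-Z} Y. Gao and Y. Zhang, Diagonal form of the Varchenko
matrices, J. Algebraic Combin. 48 (2018), 351--368.

\bibitem{K-S} M. Kashiwara and P. Schapira, Sheaves on Manifolds,
Springer, 1990.

\bibitem{N-T} T. T. Nguyen and K. Takeuchi, Meromorphic nearby cycle
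functors and monodromies of meromorphic functions (with Appendix by
T. Saito), arXiv preprint, 2019.

\bibitem{Sa-1} M. Saito, Modules de Hodge polarisables, Publ. RIMS 24
(1988), 849--995.

\bibitem{Sa-2} M. Saito, Mixed Hodge modules, Publ. RIMS 26 (1990),
221--333.

\bibitem{St-1} R. P. Stanley, Subdivisions and local $h$-vectors,
J. Amer. Math. Soc. 5 (1992), 805--851.

\bibitem{St-2} R. P. Stanley, Smith normal form in combinatorics,
J. Combin. Theory Ser. A 144 (2016), 476--495.

\bibitem{Va} A. Varchenko, Bilinear form of real configuration of
hyperplanes, Adv. Math. 97 (1993), 110--144.

\bibitem{Za} D. Zagier, Realizability of a model in infinite statistics,
Comm. Math. Phys. 147 (1992), 199--210.

\end{thebibliography}

\end{document}
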